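\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Cochran towers via equivariant intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conant, Schneiderman and Teichner expressed Cochran's link invariants $\beta^i(L)$ as sums of twistings of Whitney disks in a \emph{Cochran tower}, and determined which links bound such towers. We give a short proof of both statements that uses neither claspers nor the obstruction theory of Whitney towers. A tower determines a chain in an infinite cyclic cover, in which the relevant Whitney disks of order $i$ carry the weight $(1-t)^i$, and the $\beta^i(L)$ are read off from the self-intersection number of this chain. The proof also shows that the formula needs only linear trees to be excluded from the tower.
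\end{abstract}

\maketitle

\section{Introduction and statement of results}

The $\mu$-invariants that Milnor introduced in the 1950s \cite{Mi} extend the linking number to an infinite family of link invariants, but each is defined only modulo invariants of lower order. In 1985 Cochran \cite{Co} constructed a sequence of integer invariants, which he later showed to lift the Milnor invariants $\mu_{1\dots122}$ \cite{Co1}.

His construction starts from a link $L=(L_1,L_2)$ in $S^3$ with linking number zero. Choose Seifert surfaces $\Sigma_1,\Sigma_2$, each missing the other component, that meet in a single knot $\chi$. Then $\beta^1(L)$ is the linking number of $\chi$ with its push-off along either surface. The \emph{derived link} is $D(L)=(L_1,\chi)$, and $\beta^{i+1}(L)=\beta^i(D(L))$.

Conant, Schneiderman and Teichner found the following $4$-dimensional description of these numbers. Its terms are defined below.

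\begin{theorem}[{\cite[Theorem 1.1]{CST}}]\label{thm:main}
Let $k\geq1$. A link $L=(L_1,L_2)$ bounds a Cochran tower of order $2k$ in $B^4$ if and only if $\lk(L_1,L_2)=0$ and $\Arf(L_1)=0$. For every such tower and every $1\le i\leq k$,
\[
\beta^i(L)=\sum_{J^\infty\cong\, t_i^\infty}\omega(W_J),
\]
the sum of the twistings of the Whitney disks $W_J$ of the tower with $J^\infty\cong t_i^\infty$.
\end{theorem}

The purpose of this note is to give a direct proof. We work in the smooth oriented category.

\subsection{Twisted Whitney towers and their trees}

A \emph{twisted Whitney tower} $\cW$ bounded by $L$ consists of generically immersed disks $W_1,W_2\subset B^4$ with $\partial W_j=L_j$, and finitely many immersed Whitney disks added in succession. Each Whitney disk pairs two intersection points of opposite sign between two earlier disks, which may coincide. The Whitney circles are disjointly embedded and pass through no other intersection points. Intersections with a Whitney disk always refer to its interior.

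The \emph{Whitney section} along the boundary of a Whitney disk $V$ is the normal vector field that is tangent to one of the two sheets and normal to the other. Its relative Euler number is the \emph{twisting} $\omega(V)$, and $V$ is \emph{framed} if $\omega(V)=0$. See \cite{S2} for an introduction.

The disk $W_j$ is assigned the rooted tree $j$, a single edge with one end labeled $j$. A Whitney disk pairing points of $W_I\cap W_J$ is assigned the bracket $(I,J)$. A point of $W_I\cap W_J$ is assigned the unrooted tree $\langle I,J\rangle$ obtained by joining the two roots. Labeling the root of $J$ by $\infty$ gives the \emph{twisted tree} $J^\infty$. The \emph{intersection forest} $t(\cW)$ contains the tree of every unpaired intersection point, and $J^\infty$ for every Whitney disk with $\omega(W_J)\neq0$. The \emph{order} of a tree, and of a disk or point that carries it, is the number of trivalent vertices.

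\subsection{Cochran towers}

For $n\geq0$, let $\ell_n(a,b)$ be the \emph{linear} tree formed by a path with ends labeled $a$ and $b$, to which $n$ side edges labeled $1$ are attached. Write $\ell_n(a)$ when the second end is a root, so that $\ell_0(a)=a$ and $\ell_{n+1}(a)=(\ell_n(a),1)$. Then
\begin{equation}\label{eq:trees}
\langle \ell_m(a),\ell_n(b)\rangle=\ell_{m+n}(a,b),\qquad
\langle(\ell_m(a),\ell_n(b)),1\rangle=\ell_{m+n+1}(a,b).
\end{equation}
Put $t_n=\ell_n(2,2)$ and $t_n^\infty=\ell_n(2,\infty)$.

\begin{definition}[\cite{CST}]
A tree is \emph{$\beta$-bad} if it is some $t_n$ with $n\ge0$, or if at most one of its labels differs from $1$. A \emph{Cochran tower of order $2k$} is a twisted Whitney tower whose forest has no untwisted $\beta$-bad tree of order $\leq 2k$ and no twisted $\beta$-bad tree of order $\leq k$.
\end{definition}

To prove the formula we need only the following consequence of this definition.
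\begin{itemize}
\item[(H)] \emph{Every intersection point with tree $\ell_n(a,b)$, where $a,b\in\{1,2\}$ and $n\leq 2k$, is paired. Every Whitney disk with tree $\ell_n(1)$, where $1\le n\leq k$, is framed.}
\end{itemize}

\subsection{Earlier work}

The proof in \cite{CST} converts the tower into a sequence of concordances and clasper surgeries, by a theorem proved separately in \cite{CST4}. It then determines the effect of each kind of clasper, using a finite type property of the $\beta^i$, clasper calculus and a case analysis of Seifert surfaces. The existence of Cochran towers is obtained from the order-raising theory and geometric IHX relations of \cite{CST1}. None of these is used here. Apart from the elementary moves of \cite{FQ}, the one result we quote is the classical formula \eqref{eq:arf} for the Arf invariant.

Several of our ingredients are known. Cochran related the $\beta^i$ to the $\eta$-function of Kojima and Yamasaki \cite{KY}; Davis and Park \cite{DP} give a recent analogue for three components. For unknotted $L_1$, Kirk \cite{Ki} computed $\eta$ as an equivariant intersection number, as is recalled in \cite[Section 2]{CST}. The closest work in method is that of Cha, Orr and Powell \cite{COP} on the Blanchfield form, and of Schneiderman and Teichner \cite{ST} on link maps. In both, Whitney disks of order one enter an intersection form with the factor $(1-t)(1-t^{-1})$.

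Tubing a tower into a half-grope, and Lemma~\ref{lem:knot} with the method of its proof, are taken from Schneiderman \cite{S1}. Surgery on Whitney circles is a standard device, used for instance in \cite[Section 8]{COT}. The idea of trading the trees $t_n$ for twistings is from \cite{CST}. What we add is the weighted chain in all orders, together with the estimates of Section~\ref{sec:formula} and the construction of Section~\ref{sec:existence}.

\section{The $\beta^i$ via work of Kojima and Yamasaki}\label{sec:eta}

Let $R=\Z[[s]]$ and $t=1-s$, with the involution $\bar t=t^{-1}$. Put
\[
x=s\bar s=2-t-t^{-1}=-t^{-1}s^2 .
\]
In the complement of a knot or disk we use coefficients in $R$, twisted so that a loop of linking number $n$ acts by $t^n$. Modulo $s$ these are the ordinary integer coefficients.

A \emph{weight} on a curve or surface is a parallel section of this coefficient system. Locally it is an element of $R$ times a lift to the infinite cyclic cover. Two weights $u,v$ at the same point have a well-defined product $u\bar v\in R$. A transverse intersection point of sign $\epsilon$ between sheets with these weights contributes $\epsilon u\bar v$ to the hermitian intersection number.

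\begin{lemma}\label{lem:homology}
Let $Y$ be a compact connected manifold with $H_1(Y)\cong\Z$, and let a generator act on $R$ by $t$. Then $H_1(Y;R)=0$, every class in $H_2(Y;R/s^N)$ lifts to $H_2(Y;R)$, and the kernel of $H_2(Y;R)\to H_2(Y;\Z)$ is $sH_2(Y;R)$.
\end{lemma}

\begin{proof}
The last claim is part of the long exact sequence of $0\to R\xrightarrow{s}R\to\Z\to0$. As $s$ annihilates $H_0(Y;R)=\Z$, the connecting map $H_1(Y;\Z)\to H_0(Y;R)$ is onto, and therefore injective. So $s$ acts surjectively on the finitely generated module $H_1(Y;R)$, which vanishes by Nakayama's lemma. The sequence for multiplication by $s^N$ now gives the lifting.
\end{proof}

By the lemma, disjoint weighted $1$-cycles in the exterior of $L_1$ have a linking number $\lk_R\in R$: fill in one of them and intersect with the other. If $\lk(L_1,L_2)=0$, give $L_2$ the weight $1$ by choosing a lift, and let $L_2'$ be its $0$-framed parallel. Then
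\[
\eta(L)=\lk_R(L_2,L_2')
\]
is the expansion at $t=1$ of the function of \cite{KY}. We include the short proof of Cochran's formula for it.

\begin{proposition}[{\cite[Theorem 7.1]{Co}}]\label{prop:eta}
$\eta(L)=\sum_{i\geq1}\beta^i(L)\,x^i$.
\end{proposition}

\begin{proof}
The coefficients are trivial off $\Sigma_1$ and jump by $t^{\pm1}$ across it. So $\Sigma_2$, cut along $\chi$, is a chain with boundary $L_2-u\chi$, where $u=\pm t^ns$. A disjoint parallel copy has boundary $L_2'-u\chi'$, where $\chi'$ is the push-off of $\chi$ along $\Sigma_1$. Hence
\[
\eta(L)=\lk_R(u\chi,L_2')=\lk_R(u\chi,u\chi')=x\,\bigl(\beta^1(L)+\eta(D(L))\bigr).
\]
Iterating gives the formula.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Outline}

We first explain how weights pass from a disk to the Whitney disks that pair its intersections with the disk bounded by $L_1$. Each step multiplies the weight by $s$, so the twistings in the theorem appear with the factors $x^i$. In Section~\ref{sec:formula} we make $W_1$ embedded by surgery on $B^4$, and show that the self-intersection number of the resulting chain is $\eta(L)$ modulo $s^{2k+1}$. In Section~\ref{sec:existence} the same weights are used to construct Cochran towers.

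\subsection{Whitney disk conventions}

In a simply connected $4$-manifold, two intersection points of opposite sign between the same connected surfaces can be paired by a Whitney disk. Its arcs may be prescribed, and can be chosen to miss all earlier arcs. We use four standard moves; see \cite[Chapter 1]{FQ} or \cite[Section 2]{S1}.
\begin{itemize}
\item A \emph{cusp} adds a self-intersection of either sign to a disk. On a Whitney disk it changes $\omega$ by $\pm2$, as desired.
\item A \emph{boundary twist} of a Whitney disk about one of its two sheets changes $\omega$ by $\pm1$ and adds one intersection with that sheet. Either sign is available.
\item A \emph{finger move} between two sheets creates two intersections. They are paired by a \emph{clean} Whitney disk: one that is framed and embedded, with interior disjoint from everything else.
\item \emph{Pushing} a sheet $Z$ off a Whitney disk $V$, by a finger move along an arc in $V$, replaces a point of $Z\cap V$ by two oppositely signed intersections of $Z$ with a chosen sheet of $V$. They lie on opposite sides of the Whitney arc. The finger avoids all other intersection points and Whitney arcs, and changes no twisting.
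\end{itemize}

If all self-intersections of a disk $W_1\subset B^4$ are paired by Whitney disks $V$, then
\begin{equation}\label{eq:arf}
\Arf(\partial W_1)\equiv\sum_V\bigl(V\cdot W_1+\omega(V)\bigr)\pmod 2 .
\end{equation}
For framed disks this is due to Freedman--Kirby and Matsumoto \cite{FK,Ma}; see also \cite[Section 10.8]{FQ}. Boundary twists reduce the general case to that one.

\subsection{Weights on Whitney disks}\label{sec:weights}

Let $\Delta$ be a properly immersed disk in a simply connected $4$-manifold $M$, having intersection number zero with every closed surface. Then loops in $M\smallsetminus\Delta$ have linking numbers with $\Delta$.

Let $U$ be an immersed disk or sphere whose intersections with $\Delta$ are all paired. We call the Whitney disks that pair them the \emph{children} of $U$, and $U$ their \emph{parent}. Remove from $U$ the part inside a thin neighborhood of $\Delta$. For each child $V$, join the two new boundary circles by the tube of normal circles over the arc $\partial V\cap\Delta$. The result is an oriented surface $\widehat U\subset M\smallsetminus\Delta$, and the tubes create no intersections. The child $V$, trimmed in the same way, has as its boundary a curve $\gamma_V\subset\widehat U$ that runs once over its tube.

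Suppose that $V\cdot\Delta=0$ for every child $V$. Then every $\gamma_V$ has linking number zero with $\Delta$. Cutting $\widehat U$ along these curves leaves a connected planar surface whose first homology they generate. Hence a weight given at one point extends uniquely to a weight $u$ on the cut surface. Its values $u_+,u_-$ on the two sides of $\gamma_V$ differ by transport around the tube, which is a meridian of $\Delta$. So
\begin{equation}\label{eq:jump}
\partial(u\widehat U)=u\,\partial\widehat U+\sum_V(u_+-u_-)\,\gamma_V,
\qquad u_-=t^{\pm1}u_+ .
\end{equation}
Give $V$ the weight $u_--u_+$ along $\gamma_V$, so that the boundaries cancel there.

Starting from a surface of weight $1$ and repeating, as long as the hypotheses hold, a descendant in the $d$th generation receives a weight $u$ that is locally $\pm t^ns^d$. We call $d$ its \emph{depth}. In particular, $s^d$ divides $u$ and $u\bar u=x^d$.

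\subsection{Computing the Cochran invariants}\label{sec:formula}

\begin{proposition}\label{prop:formula}
Let $L$ bound a twisted Whitney tower that satisfies \textup{(H)}. Let $\omega_i$ be the sum of the twistings of its Whitney disks with tree $\ell_i(2)$. Then $\beta^i(L)=\omega_i$ for $1\leq i\leq k$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Making $W_1$ embedded.}
By (H), the self-intersections of $W_1$ are paired by framed Whitney disks $V_1,\dots,V_g$. Perform surgery on $B^4$ along the inner boundary circle of a thin collar of each $V_j$. Frame this circle by its normal direction in $V_j$ and by the Whitney section, carried across the collar. Call the resulting manifold $M$.

Two parallel disks in the new $D^2\times S^2$ cap off the two pieces of $V_j$. The collar becomes a clean Whitney disk. The rest becomes an immersed sphere $S_j$ of normal Euler number $\omega(V_j)=0$, with the same intersection points and interior Whitney arcs as $V_j$. We let $S_j$ keep the tree $(1,1)$. Whitney moves along the clean disks turn $W_1$ into an embedded disk $\Delta$, and leave the rest of the tower in place.

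Each surgery forms a connected sum with an $S^2$-bundle over $S^2$. Its fiber $B_j=0\times S^2$ meets $S_j$ once, and misses $W_1$, $W_2$ and the other $S_i$. By (H) we have $S_i\cdot S_j=S_j\cdot W_1=S_j\cdot W_2=0$. So $M$ is simply connected, the $S_j$ and $B_j$ form a hyperbolic basis of $H_2(M)$, and $\Delta$ and $W_2$ are orthogonal to $H_2(M)$.

Let $X$ be the exterior of $\Delta$. Since $H_n(M,X)\cong H_{n-2}(\Delta)$, the sequence of the pair shows that $H_1(X)\cong\Z$, generated by a meridian, and that $H_2(X)\cong H_2(M)$.

\smallskip
\textbf{Step 2: The weighted chains.}
Put $S_0=W_2$, $\delta_0=0$, and $\delta_j=1$ for $j\geq1$. Let the \emph{family} $\cF_j$ consist of $S_j$ and its descendants of order $\leq2k$. A member of depth $d$ has order $d+\delta_j$. Its tree is $\ell_d(2)$ if $j=0$, and $\ell_{d+1}(1)$ otherwise. The members of $\cF_0$ are all the disks of the tower with tree $\ell_d(2)$, $d\le 2k$.

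By (H), every member $U$ has all its intersections with $\Delta$ paired, so $U\cdot\Delta=0$. Give $S_j$ the weight $1$, and work modulo $s^{2k+1-\delta_j}$. Section~\ref{sec:weights} provides weights on the members of order $<2k$, and on the boundaries of the members $U$ of order $2k$. The latter weights are multiples of $s^{2k-\delta_j}$, on which $t$ now acts trivially, so they extend over all of $\widehat U$ without jumps. By \eqref{eq:jump}, the chains
\[
c_j=\sum_{U\in\cF_j}u_U\,\widehat U\in C_2\bigl(X;R/s^{2k+1-\delta_j}\bigr)
\]
satisfy $\partial c_0=L_2$ and $\partial c_j=0$ for $j\geq1$.

To push $c_j$ off itself, choose a generic normal vector field on each member of $\cF_j$, subject to two conditions. Along $L_2$ it is the $0$-framing. Along the Whitney circle of each child $V$ of a member, it is the Whitney section that is tangent to $\Delta$ and normal to the parent. This section is normal to both $V$ and its parent, and extends over the tube. Near the tube and $\gamma_V$, all sheets lie in a $3$-dimensional slice to which it is transverse. So the push-off $c_j'$ misses $c_j$ there.

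The field on a Whitney disk $U$ has algebraically $\omega(U)$ zeros. On $S_j$ it has algebraically none; for $j=0$ this holds because the self-intersections of $W_2$ are paired.

\smallskip
\textbf{Step 3: Their intersection numbers.}
We claim that
\begin{equation}\label{eq:int}
c_i\cdot c_j'\equiv
\begin{cases}
\omega_1x+\dots+\omega_kx^k&\text{if } i=j=0,\\
0&\text{otherwise,}
\end{cases}
\qquad\pmod{s^{2k+1-\delta_i-\delta_j}}.
\end{equation}

When $i=j$, the zeros of the normal field on a member $U$ of depth $d$ contribute $\omega(U)x^d$. For $j=0$ these terms give the sum in \eqref{eq:int}, since $s^{2k+1}$ divides $x^{k+1}$. For $j\geq1$, either $d<k$ and $U$ is framed by (H), or $s^{2k}$ divides $x^d$.

Every other contribution comes from an intersection point $p$ between members $U\in\cF_i$ and $U'\in\cF_j$. (If $i=j$, then $p$ contributes once for each ordering of its sheets, and we treat these separately.) Let $n$ be the order of $p$. Its contribution is divisible by $s^{n-\delta_i-\delta_j}$, so we may assume that $n\leq2k$.

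By \eqref{eq:trees} and (H), a Whitney disk $W$ pairs $p$ with a point $q$ of opposite sign. The arcs of $W$ avoid all other Whitney arcs, so the weights of $U$ and $U'$ are parallel along them. The loop $\partial W$ has linking number $m=W\cdot\Delta$ with $\Delta$. Thus $p$ and $q$ together contribute a multiple of
\[
(1-t^{\pm m})\,s^{n-\delta_i-\delta_j}.
\]
If $n=2k$, this is negligible because $s$ divides $1-t^{\pm m}$. If $n<2k$, the points of $W\cap\Delta$ are paired by \eqref{eq:trees} and (H), so $m=0$. This proves \eqref{eq:int}.

\smallskip
\textbf{Step 4: Closing up $c_0$.}
Let $H=H_2(X;R)$. By Lemma~\ref{lem:homology}, $L_2$ bounds a chain $G$ with coefficients in $R$ in the exterior of $L_1$, which lies in $\partial X$. By the same lemma, the cycles $c_0-G$ and $c_1,\dots,c_g$ lift to classes $z$ and $y_1,\dots,y_g$ in $H$.

To compute $z\cdot z$, close up $c_0$ and $c_0'$ at different levels of an external collar of $\partial X$. The intersections in the collar contribute $-\lk_R(L_2,L_2')$, the sign being the one for which linking numbers in $S^3$ equal intersection numbers in $B^4$. The $c_j$ with $j\geq1$ miss $G$. So \eqref{eq:int} gives
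\begin{align}
z\cdot z&\equiv\omega_1x+\dots+\omega_kx^k-\eta(L)\pmod{s^{2k+1}},\label{eq:zz}\\
z\cdot y_j&\equiv0\pmod{s^{2k}},\qquad y_i\cdot y_j\equiv0\pmod{s^{2k-1}}.\label{eq:zy}
\end{align}
It remains to show that $z\cdot z\equiv0\pmod{s^{2k+1}}$.

Reduction modulo $s$ maps $H$ to $H_2(X)=H_2(M)$ with kernel $sH$. It sends $y_j$ to $S_j$. It sends $z$ to zero, because $W_2$ is orthogonal to $H_2(M)$. Let $P\subset H$ be the $R$-span of the $y_j$. We show by induction that
\[
z\in sP+s^rH\qquad\text{for }1\leq r\leq 2k .
\]
We have just seen this for $r=1$. Suppose that $z=sy+s^rw$ with $y\in P$ and $r<2k$. By \eqref{eq:zy}, $s^{2k}$ divides $s^r(w\cdot y_j)$, so $s$ divides $w\cdot y_j$ for every $j$. The reduction of $w$ is therefore orthogonal to $S_1,\dots,S_g$. As these form half of a hyperbolic basis, it is a combination of them. Hence $w\in P+sH$, and $z\in sP+s^{r+1}H$.

Now write $z=sy+s^{2k}w$ with $y\in P$. Then
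\[
z\cdot z=s\,(y\cdot z)+s^{2k}(w\cdot z)\equiv0\pmod{s^{2k+1}},
\]
by \eqref{eq:zy} and because $z\in sH$. Since $x^i$ is a unit times $s^{2i}$, equation \eqref{eq:zz} and Proposition~\ref{prop:eta} give $\beta^i(L)=\omega_i$ for $i\leq k$.
\end{proof}

\subsection{Constructing Cochran towers}\label{sec:existence}

We first treat the component $L_1$ alone.

\begin{lemma}[Schneiderman \cite{S1}]\label{lem:knot}
If $\Arf(L_1)=0$, then for every $n\geq1$ the knot $L_1$ bounds a tower whose Whitney disks are framed and whose unpaired intersections have order $\geq n$.
\end{lemma}

\begin{proof}
Choose an immersed disk $W_1$, add cusps, and pair its self-intersections. Call a Whitney disk $V$ \emph{odd} if $V\cdot W_1+\omega(V)$ is odd. By \eqref{eq:arf}, the number of odd disks is even.

Sliding an arc of $V$ in $W_1$ across a double point, and dragging a collar of $V$ along, changes $V\cdot W_1$ by $\pm1$ and preserves $\omega(V)$. Given two odd disks $V$ and $V'$, slide an arc $\alpha$ of $V$ across an endpoint of an arc $\alpha'$ of $V'$. The two arcs now cross once. Remove the crossing by sliding $\alpha'$ along $\alpha$ and across an endpoint of $\alpha$. Neither disk is odd any longer. When no odd disks remain, boundary twists and then cusps arrange $V\cdot W_1=\omega(V)=0$ for all $V$.

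This is the case $n=1$ of the following inductive statement. All Whitney disks are framed, have order $\leq n$, and have an arc on $W_1$. Every unpaired point lies on a disk $V$ of order $n$, and each such disk has $V\cdot W_1=0$.

For the inductive step, push the disks $V$ of order $n$ off all Whitney disks, themselves included, into $W_1$. The only unpaired points now lie in the sets $V\cap W_1$, and still $V\cdot W_1=0$. Pair them. Twist each new Whitney disk about $W_1$ until its intersection number with $W_1$ is zero, and then about $V$ until it is framed.
\end{proof}

\begin{proposition}\label{prop:existence}
If $\lk(L_1,L_2)=0$ and $\Arf(L_1)=0$, then $L$ bounds a Cochran tower of order $2k$.
\end{proposition}

\begin{proof}
Place the tower of Lemma~\ref{lem:knot}, with $n=2k+1$, in a smaller concentric ball. Extend $W_1$ by the annulus $L_1\times I$ across the remaining collar $S^3\times I$. All further disks will lie in this simply connected collar, so they meet the first tower only in $W_1$.

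\smallskip
\textbf{Step 1: The descendants of $W_2$.}
Choose an immersed disk $W_2$ bounded by $L_2$. Then $W_2\cdot W_1=0$, so we can pair the points of $W_2\cap W_1$. Twist each of these children $V$ about $W_1$ until $V\cdot W_1=0$. Pair their intersections with $W_1$ in turn, and continue in this way until the disks of order $2k+1$ have been added.

Next, take any intersection point among $W_2$ and its descendants that lies on a Whitney disk. Push the other sheet off that disk and into its parent. This replaces the point by two of lower order, and creates no intersections with $W_1$. After finitely many such moves, the only intersections among $W_2$ and its descendants are self-intersections of $W_2$.

\smallskip
\textbf{Step 2: Cancelling their weighted count.}
Use the weights of Section~\ref{sec:weights} with $\Delta=W_1$, giving $W_2$ the weight $1$. Let
\[
\Phi=\sum_p\epsilon_p\,(u\bar v+v\bar u),
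\]
summed over the intersection points $p$ among $W_2$ and its descendants, where $u,v$ are the weights of the two sheets at $p$. At present each term has the form $\epsilon_p(t^{n_p}+t^{-n_p})$. So $\Phi$ is an integer polynomial in $x$ with even constant term. We will make it zero.

Pushing a sheet off a weighted disk $V$ and into its parent does not change $\Phi$. Indeed, the move tubes the sheet to a small $2$-sphere linking $\gamma_V$. This sphere meets $V$ once, and meets the parent once on each side of $\gamma_V$. The three weighted intersections sum to zero, because the boundaries cancel along $\gamma_V$.

A cusp in $W_2$ changes $\Phi$ by $\pm2$. To change it by $\pm x^i$ with $i\geq1$, put $U_0=W_2$. For $j=1,\dots,i$, make a finger move of $U_{j-1}$ into $W_1$, and add the clean Whitney disk $U_j$. These disks have $U_j\cdot W_1=0$, so they receive weights, and $\Phi$ is unchanged.

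Now give $U_i$ one boundary twist about $U_{i-1}$. At the new intersection point, $U_{i-1}$ has a weight $u$ with $u\bar u=x^{i-1}$. By \eqref{eq:jump}, $U_i$ has the weight $\pm(1-t^{\pm1})u$ there. So $\Phi$ changes by
\[
\pm u\bar u\,\bigl((1-t)+(1-t^{-1})\bigr)=\pm x^i .
\]
Both signs occur: reflecting the twist in the direction normal to both disks preserves the weights and reverses the sign of the point. Push the new point down to $W_2$ as in Step~1. Finitely many of these operations give $\Phi=0$.

\smallskip
\textbf{Step 3: Pairing the self-intersections of $W_2$.}
Since $\Phi=0$, these points fall into pairs $p,q$ of opposite sign with $n_p=n_q$, for a suitable ordering of the sheets. Join first sheet to first sheet and second to second, by arcs that avoid all other Whitney arcs. The resulting Whitney circle has linking number $\pm(n_p-n_q)=0$ with $W_1$. Add a Whitney disk $W_{(2,2)}$ bounded by it. Then $W_{(2,2)}\cdot W_1=0$, and we pair those intersections as well.

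It remains to inspect the forest. Every twisted tree in it carries the labels $2$ and $\infty$, so it is not $\beta$-bad. The tree of an intersection point on a disk added in Step~3 has two $2$-labels adjacent to one trivalent vertex. The only $\beta$-bad tree of this kind is $t_1=\langle(2,2),1\rangle$, and the points with this tree have been paired. Every other unpaired point lies in the first tower, or between $W_1$ and a disk of order $2k+1$. These points have order $>2k$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A Cochran tower of order $2k$ satisfies (H), since the trees $\ell_n(a,b)$ with $a,b\in\{1,2\}$ and the trees $\ell_n(1,\infty)$ are $\beta$-bad. In particular $W_1\cdot W_2=0$, and the self-intersections of $W_1$ are paired by framed Whitney disks $V$ with $V\cdot W_1=0$. So $\lk(L_1,L_2)=0$, and $\Arf(L_1)=0$ by \eqref{eq:arf}. The converse is Proposition~\ref{prop:existence}. Finally, $J^\infty\cong t_i^\infty$ exactly when $J\cong\ell_i(2)$, so the formula for $\beta^i(L)$ is Proposition~\ref{prop:formula}.
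\end{proof}

\begin{remark}
The closing remark of \cite{CST} raises the possibility that some $\beta$-bad trees are harmless for the formula. Proposition~\ref{prop:formula} confirms this. It allows every $\beta$-bad tree, in any order, other than $\ell_n(1,1)$, $\ell_n(1,2)$, $\ell_n(2,2)$ and $\ell_n(1,\infty)$. A tower whose forest avoids these four sequences computes all the $\beta^i(L)$.
\end{remark}

\end{document}
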